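# Exact solution and direct simulation of jet quenching with radiative and collisional energy loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A model of jet quenching is presented in which every parton of the medium-induced cascade radiates and loses energy by collisions. The model is solved exactly for quark and gluon jets of any energy. The solution gives the generating functional, all exclusive probabilities and the energy loss distribution. A whole event can be generated without time steps, cutoffs or rejections. The standard cascade without collisional loss is solved as well. The results are applied to the nuclear modification factor, to monojets, and to jet energy loss and multiplicity distributions.

## 1. Introduction

The energy loss of hard partons is a principal probe of the quark-gluon plasma at RHIC and LHC. The generators PYQUEN and HYDJET of Lokhtin and Snigirev [1] compute it by following a hard parton through successive rescatterings and accumulating its radiative [2] and collisional loss. It was later understood that the emitted gluons must be evolved too, because their repeated branching carries the energy to the thermal scale [3]. Modern codes do this, up to the full linearized kinetic theory [4], by generating one interaction at a time.

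Analytic results are more limited. The radiative [5] and collisional [6] quenching weights treat successive losses as independent and omit the secondary cascade. For a pure gluon cascade with a simplified kernel and no collisional loss, Blaizot, Iancu and Mehtar-Tani found the mean spectrum [3], and Escobedo and Iancu found all inclusive correlators [7]. Mehtar-Tani recently derived a nonlinear equation for the full energy loss distribution, including angles, and linearized it around the independent-emission solution [8]. Cascades with quarks [9] or with drag [10] have been studied numerically or in limiting regimes. We know of no exact solution for a quark jet, or for a cascade with drag.

This paper gives such a solution for the energy evolution, with kernels simplified in the manner of [3, 7]. The key step is to identify the cascade with a birth-and-death process conditioned on the total length of its lines. The probabilistic tools are classical: the linear birth-and-death process and its time integral [11, 12], splitting rules of product form [13], and the cycle lemma [14]. The new results are this identification, its extension to quark jets, and the exact quenching observables that follow.

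## 2. Physics model and simulation procedure

*Branching rates.* Let $\gamma(t)=(\alpha_sC_A/\pi)\sqrt{\hat q(t)}$, $c_g=1$ and $c_q=c=C_F/C_A=4/9$. For formation times short compared with the medium size, a parton of energy $E$ emits a gluon of energy $zE$ at the rates [2, 9]

$$
\frac{dP_{g\to gg}}{dz\,dt}=\frac{\gamma}{2\sqrt E}\frac{\phi_g(z)}{[z(1-z)]^{3/2}},\qquad
\frac{dP_{q\to gq}}{dz\,dt}=\frac{c\gamma}{\sqrt E}\frac{\phi_q(z)}{z^{3/2}(1-z)^{1/2}} .
\tag{1}
$$

Here $\phi_g=(1-z+z^2)^{5/2}$ and $\phi_q=\frac12[1+(1-z)^2]\sqrt{1-z+cz^2}$. We put $\phi_g=1$, as in [3, 7], and likewise $\phi_q=1$. This keeps the soft-gluon limit and the powers of all endpoint singularities. The channel $g\to q\bar q$, suppressed by $n_f/N_c$, is omitted.

Collisions produce a drag $-dE/dt=c_R\,\hat e(t)$ on every parton of species $R=g,q$. Drag and branching are comparable at the energy $\omega_0=\hat e^2/(2\pi\gamma^2)$, which is parametrically of the order of the temperature. We take $\omega_0$ constant along the path and measure all energies in this unit. The profile $\gamma(t)$ is otherwise arbitrary. As in [15], it enters only through a rescaled time,

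$$
\tau=\frac1{\omega_0}\int\hat e\,dt=\sqrt{\frac{2\pi}{\omega_0}}\int\gamma\,dt .
$$

The drag is then $c_R$ per unit $\tau$. A parton of energy $x$ emits a gluon of energy $y\in(0,x)$ at the rates

$$
\frac{dP_{g\to gg}}{dy\,d\tau}=\frac{a(y)\,a(x-y)}{2a(x)},\qquad
\frac{dP_{q\to gq}}{dy\,d\tau}=c\,\frac{a(y)\,b(x-y)}{b(x)} ,
\tag{2}
$$

where (1) corresponds to $a=a_0=(2\pi x^3)^{-1/2}$ and $b=b_0=(2\pi x)^{-1/2}$. We call (2) with $a_0,b_0$ and no drag the *ideal cascade*.

The rates (1) do not apply at thermal energies and must be regulated there. The model of this paper is (2), with drag, and with

$$
a(x)=e^{-x}I_1(x)/x,\qquad b(x)=e^{-x}I_0(x),
\tag{3}
$$

where $I_m$ are the modified Bessel functions. A parton whose energy reaches zero is absorbed. At large $x$ one has $a/a_0=1-3/(8x)+\dots$ and $b/b_0=1+1/(8x)+\dots$. Thus (3) changes the rates appreciably only when a daughter is thermal.

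*Sudakov factor.* Write $a_g=a$, $a_q=b$ and

$$
\kappa(p)=\sqrt{p^2+2p},\qquad A(p)=1+p-\kappa(p).
$$

The Laplace transforms of $a$ and $b$ are $A$ and $1/\kappa$. Also $a(0)=\frac12$, $b(0)=1$ and $\int_0^\infty a\,dx=1$. The identities $A^2+1=2(1+p)A$ and $A/\kappa=(1+p)/\kappa-1$ give the convolutions

$$
\tfrac12\,a*a=a+a',\qquad a*b=b+b'.
$$

The total branching rate is therefore $c_R(1+a_R'/a_R)$. This equals $I_2/I_1$ for a gluon and $cI_1/I_0$ for a quark. There is less than one branching on average per unit of dissipated energy, so the cascade is finite. The probability that a parton of energy $x$ dissipates an energy $\ell\le x$ without branching is

$$
e^{-\ell}\,a_R(x-\ell)/a_R(x).
\tag{4}
$$

*Simulation procedure.* The complete history of a parton of energy $E$ is generated in three steps.

1. Draw the total number of branchings $N$ with probability
$$
\frac{(E/2)^{2N+\mu}}{N!\,(N+\mu)!\,I_\mu(E)},
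$$
where $\mu=1$ for a gluon jet and $\mu=0$ for a quark jet.

2. Draw the tree, which has $2N+1$ lines.
   - For a gluon jet, shuffle $N$ steps $+1$ and $N+1$ steps $-1$. Rotate the sequence so that it starts just after the first minimum of its partial sums. Read it as the depth-first code of an ordered binary tree: each step ends a line, by branching ($+1$) or absorption ($-1$).
   - For a quark jet, shuffle $N$ steps $+1$ and $N$ steps $-1$ and take the modulus of the resulting walk. Each step from 0 to 1 is an emission from the quark. The steps up to the next return to 0 code the tree of the emitted gluon as above.

3. Divide $E$ into parts $\ell_1,\dots,\ell_{2N+1}$, uniformly on the simplex, and assign one part to each line. A line dissipates its energy $\ell_i$ during a time $\ell_i/c_R$.

The jet that leaves the medium is the section of this tree at time $\tau$. The energy of a parton is the energy still to be dissipated by it and its descendants. The same tree can be used for every path length.

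**Theorem 1.** *This procedure generates the cascade (2), (3) exactly. Its cost is $O(N+1)$, and $\langle N\rangle<E/2$.*

*Proof.* The probability density of a history is a product of factors (4) for the lines and (2) for the vertices. Use the dissipated energy $\ell$ instead of time on each line, which removes the factor $c$ from (2).

The function $a_R$ at the end of a line cancels the denominator of the next vertex. The numerator of each vertex cancels the denominators of the two daughter lines. What remains is $e^{-E}/a_R(E)$, a factor $\frac12$ for each vertex $g\to gg$, and a factor $a(0)=\frac12$ for each absorbed gluon.

The energy of a daughter is the sum of the $\ell_i$ over its subtree. By induction on the tree, the measure $\prod d\ell\,dy$ over the vertices is therefore $\delta(E-\sum\ell_i)\prod d\ell_i$. With respect to this measure the densities are

$$
\frac{2^{-2N-1}E}{I_1(E)}\quad\text{(gluon jet)},\qquad
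\frac{2^{\,j-2N}}{I_0(E)}\quad\text{(quark jet with $j$ emissions from the quark)}.
\tag{5}
$$

Now consider the procedure. Step 3 has density $(2N)!/E^{2N}$. By the cycle lemma [14], exactly one rotation of the gluon sequence has non-negative partial sums before its last step, and step 2 selects it. Each ordered tree thus has probability $N!(N+1)!/(2N)!$. A quark tree arises from $2^j$ walks and has probability $2^jN!^2/(2N)!$. Multiplying by the probabilities of step 1 gives (5).

Each step takes $O(N+1)$ operations, if step 1 is done by sequential inversion. Finally, $\langle N\rangle=(E/2)I_{\mu+1}(E)/I_\mu(E)<E/2$. ∎

## 3. Exact solution

Let $\varepsilon$ be the energy transferred to the medium by the time $\tau$. Let $x_i$ and $x_q$ be the energies of the surviving gluons and quark. All observables follow from

$$
Z_R(E,\tau)=\Big\langle e^{-\nu\varepsilon}\,v(x_q)\prod_iu(x_i)\Big\rangle,\qquad \nu\ge0,\quad |u|,|v|\le1,
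$$

where the factor $v$ is absent if there is no quark in the final state. Denote the Laplace transforms in energy of $aZ_g$, $bZ_q$, $au$ and $bv$ by $G$, $H$, $U$ and $V$, with Laplace variable $p$. From now on $\kappa$ and $A$ are evaluated at $s=p+\nu$.

**Theorem 2.** *Let*

$$
S=\frac{\sinh(\kappa\tau/2)}{\kappa},\qquad D=\cosh(\kappa\tau/2)+(1+s-U)\,S .
\tag{6}
$$

*Then*

$$
G=1+s-2\,\partial_\tau\ln D,\qquad
H=D^{-2c}\Big[V+c\int_0^\tau D(t)^{2c}\,dt\Big].
\tag{7}
$$

*Proof.* The initial parton either survives without branching, or is absorbed at a time $t<\tau$, or branches at a time $t<\tau$ into two independently evolving partons. Write these three terms using (2) and (4), and multiply by $a_R(E)$. All denominators cancel, and the branching term becomes a convolution in energy. The Laplace transform gives

$$
G(\tau)=e^{-(1+s)\tau}U+\tfrac12\int_0^\tau e^{-(1+s)t}\big[1+G(\tau-t)^2\big]dt,
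$$

$$
H(\tau)=e^{-c(1+s)\tau}V+c\int_0^\tau e^{-c(1+s)t}\big[1+G(\tau-t)H(\tau-t)\big]dt .
$$

The transforms exist for $p>0$ because $|Z_R|\le1$, and $G$ exists also at $p=0$. Differentiating in $\tau$,

$$
G'=\tfrac12G^2-(1+s)G+\tfrac12,\qquad H'=c-c\,(1+s-G)H,
$$

with $G(0)=U$ and $H(0)=V$.

Define $D=\exp\frac12\int_0^\tau(1+s-G)\,dt$. The first equation becomes $D''=\kappa^2D/4$, with $D(0)=1$ and $D'(0)=(1+s-U)/2$. Its solution is (6). The second equation becomes $(D^{2c}H)'=cD^{2c}$, which gives (7). ∎

*Exclusive probabilities.* Put $D_0=D|_{U=0}$ and $F=S/D_0$, so that $D=D_0(1-UF)$. The Wronskian $S'D_0-SD_0'=\frac12$ gives $\partial G/\partial U=D^{-2}$, and (7) gives $G|_{U=0}=F$. Hence

$$
G=F+\sum_{k\ge1}U^k\,\frac{F^{k-1}}{D_0^2},
\tag{8}
$$

$$
H=V\sum_{k\ge0}U^k\,\frac{(2c)_k}{k!}\frac{F^k}{D_0^{2c}}
+c\int_0^\tau\left[\frac{D_0(t)\,(1-UF(t))}{D_0(\tau)\,(1-UF(\tau))}\right]^{2c}dt ,
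\tag{9}
$$

where $(r)_k=r(r+1)\cdots(r+k-1)$. The last term describes events in which the quark has been absorbed.

The sources enter only through $U(p)$ and $V(p)$, and their coefficients depend only on $s$. The term of degree $k$ in $u$ describes $k$ final gluons. Inverting the Laplace transform therefore gives the following result.

**Corollary.** *The probability of a final state with $k$ gluons is*

$$
dP=\frac{h_k(\varepsilon)}{a_R(E)}\prod_{i=1}^k a(x_i)\,dx_i ,
\tag{10}
$$

*multiplied by $b(x_q)dx_q$ if a quark survives. Here $\varepsilon$ is $E$ minus the sum of the final energies. The Laplace transform of $h_k$ in the variable $s$ is the coefficient of $U^k$, or of $VU^k$, in (8) or (9).*

Thus, at fixed parton content and energy loss, the sharing of the remaining energy does not depend on the path length. It is the microcanonical distribution of independent particles with densities of states $a$ and $b$. For a gluon jet, $h_k$ is the joint law of population size and total line length in a birth-and-death process with both rates $\frac12$ [12].

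The inversion can be done explicitly. With $\zeta=e^{-\kappa\tau}$ and $1-A^2=2\kappa A$,

$$
F=\frac{A(1-\zeta)}{1-A^2\zeta},\qquad \frac1{D_0^2}=\frac{\zeta(1-A^2)^2}{(1-A^2\zeta)^2}.
\tag{11}
$$

The function $A^me^{-\kappa t}/\kappa$ is the Laplace transform [16] of

$$
M_m(x;t)=e^{-x}\Big(\frac{x-t}{x+t}\Big)^{m/2}I_m\big(\sqrt{x^2-t^2}\big)\,\theta(x-t).
$$

So $A^me^{-\kappa t}$ is the transform of $f_m=\frac12(M_{m-1}-M_{m+1})$ for $m\ge1$, and of $f_0=-\partial_tM_0$ for $m=0$. Expanding (11) in $\zeta$ gives, for a gluon jet and $k\ge1$,

$$
h_k(\varepsilon)=\sum_{i=0}^{k-1}\sum_{j\ge0}(-1)^i\binom{k-1}{i}\binom{k+j}{j}
\big[f_m-2f_{m+2}+f_{m+4}\big]\big(\varepsilon;(1+i+j)\tau\big),
$$

with $m=k-1+2j$. The sum is finite, since only terms with $(1+i+j)\tau\le\varepsilon$ contribute.

The $k$-fold convolution of $a$ is $k\,e^{-X}I_k(X)/X$. Integrating (10) at fixed $X=E-\varepsilon$ gives the quenching weight of a gluon jet of any energy:

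$$
P_g(\varepsilon|E)=\frac1{a(E)}\Big[h_0(E)\,\delta(\varepsilon-E)+\sum_{k\ge1}h_k(\varepsilon)\,\frac{k\,e^{-X}I_k(X)}{X}\Big].
\tag{12}
$$

The quark weight follows in the same way from (9), using $b*a^{*k}=e^{-X}I_k(X)$.

*The ideal cascade.* The solution does not rely on the regulator (3). Consider the rates (2) with $a_0,b_0$ and no drag, so that $\omega_0$ is an arbitrary unit. As usual, forbid branchings that produce a gluon softer than $\eta$. Count partons below a fixed threshold $x_0$ as lost. That is, take $Z_R=\langle v\prod u\rangle$ with $0\le u,v\le1$ and $u=v=e^{-\nu x}$ for $x<x_0$.

**Theorem 3.** *For $p>0$ define*

$$
\Psi=\int_0^\infty a_0\,(1-e^{-px}Z_g)\,dx,\qquad H=\int_0^\infty b_0\,e^{-px}Z_q\,dx,
$$

*and let $\Psi_0$ and $V$ be their values at $\tau=0$. As $\eta\to0$, $\Psi$ tends to $2\partial_\tau\ln D$ and $H$ tends to the expression in (7), where now*

$$
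\kappa=\sqrt{2s},\qquad D=\cosh(\kappa\tau/2)+\Psi_0\sinh(\kappa\tau/2)/\kappa .
$$

*Proof.* Put $Y=1-e^{-px}Z_g$. Energy conservation gives $Y=1-e^{-sx}$ for $x<x_0$ at all times. Hence $0\le Y\le Cx$, with $C$ independent of $\eta$ and $\tau$. The evolution equation is

$$
a_0(x)\,\partial_\tau Y(x)=\tfrac12\int_\eta^{x-\eta}dy\,a_0(y)\,a_0(x-y)\big[Y(y)+Y(x-y)-Y(x)-Y(y)Y(x-y)\big]
$$

for $x>2\eta$, and $\partial_\tau Y=0$ otherwise. Let $\Psi_\eta=\int_\eta^\infty a_0Y\,dx=\Psi+O(\sqrt\eta)$. Integrate the equation over $x$, using

$$
\int_\eta^\infty a_0\,dy=\sqrt{\frac{2}{\pi\eta}},\qquad
\tfrac12\int_\eta^{x-\eta}a_0(y)\,a_0(x-y)\,dy=\frac{x-2\eta}{\pi x^2\sqrt{\eta(x-\eta)}} .
$$

The result is

$$
\Psi_\eta'=-\tfrac12\Psi_\eta^2+\frac1\pi\int_1^\infty\frac{Y(\eta\xi)}{\eta}\,\varphi(\xi)\,d\xi,\qquad
\varphi=\xi^{-3/2}-\frac{(\xi-2)\,\theta(\xi-2)}{\xi^2\sqrt{\xi-1}} .
$$

Here $\varphi=O(\xi^{-5/2})$, and the substitution $\xi=1+t^2$ in the second term gives $\int_1^\infty\xi\varphi\,d\xi=\pi$. By dominated convergence, the last term of the equation tends to $s$, uniformly in $\tau$.

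For the quark, $\int_\eta^xa_0(y)\,b_0(x-y)\,dy=\sqrt{x-\eta}/(\pi x\sqrt\eta)$. The same steps give

$$
H'=-c\,\Psi_\eta H+\frac c\pi\int_0^\infty e^{-p\eta\xi}Z_q(\eta\xi)\,\chi(\xi)\,d\xi,\qquad
\chi=\xi^{-1/2}-\frac{\sqrt{\xi-1}}{\xi}\,\theta(\xi-1).
$$

The function $\chi$ is positive and $\int_0^\infty\chi\,d\xi=\pi$. So the last term tends to $c$, again uniformly.

By continuous dependence of solutions on the right-hand sides, the limits obey $\Psi'=s-\Psi^2/2$ and $H'=c-c\Psi H$. These equations are integrated as in Theorem 2. ∎

For gluons, Theorem 3 solves the equation of [8] with the simplified kernel, when the loss is defined by an energy threshold instead of a cone. The ideal gluon cascade has the splitting law of a Brownian excursion cut at increasing heights [17], so this special case could also be obtained from excursion theory.

## 4. Jet quenching at RHIC

At RHIC the energy loss can be comparable with the parton energy, so finite-energy formulae are needed. They are given at fixed $\tau$ and are to be averaged over production points and directions.

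*Parton spectra.* At $u=v=1$ and $\nu=0$ one has $D=e^{\kappa\tau/2}$ and $\partial_U\ln D=-(1-e^{-\kappa\tau})/(2\kappa)$. Differentiating (7),

$$
\frac{\partial G}{\partial U}=e^{-\kappa\tau},\qquad
\frac{\partial H}{\partial V}=e^{-c\kappa\tau},\qquad
\frac{\partial H}{\partial U}=\frac{c}{1-c}\,\frac{e^{-c\kappa\tau}-e^{-\kappa\tau}}{\kappa^2}.
$$

The spectra of partons of the initial species, and of gluons in a quark jet, are therefore

$$
\frac{dN_{R/R}}{dx}=\frac{a_R(x)}{a_R(E)}\,f_0(E-x;c_R\tau),\qquad
\frac{dN_{g/q}}{dx}=\frac{c}{1-c}\,\frac{a(x)}{b(E)}\int_{c\tau}^{\tau}M_0(E-x;t)\,dt .
\tag{13}
$$

In the ideal cascade $\kappa=\sqrt{2p}$, and $M_0$ is replaced by $e^{-t^2/2x}/\sqrt{2\pi x}$. With $z=x/E$ and $\sigma=\tau/\sqrt{2\pi E}$, this gives

$$
\frac{dN_{g/g}}{dz}=\frac{\sigma\,e^{-\pi\sigma^2/(1-z)}}{[z(1-z)]^{3/2}},\qquad
\frac{dN_{q/q}}{dz}=\frac{c\sigma\,e^{-\pi c^2\sigma^2/(1-z)}}{z^{1/2}(1-z)^{3/2}},
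$$

$$
\frac{dN_{g/q}}{dz}=\frac{c}{2(1-c)\,z^{3/2}}\left[\operatorname{erf}\frac{\sqrt\pi\,\sigma}{\sqrt{1-z}}-\operatorname{erf}\frac{\sqrt\pi\,c\sigma}{\sqrt{1-z}}\right].
\tag{14}
$$

The first expression is the known spectrum of [3], which checks the solution. The other two are its counterparts for a quark jet.

*Nuclear modification factor.* Take an initial spectrum proportional to $a_R(E)E^{-\beta}$ with $\beta>0$. Up to relative corrections $O(1/E)$ this is a power law $E^{-n}$, with $n=\beta+\frac32$ for gluons and $n=\beta+\frac12$ for quarks. Define the average

$$
\langle\Phi\rangle_X=\frac{X^\beta}{\Gamma(\beta)}\int_0^\infty d\nu\,\nu^{\beta-1}e^{-\nu X}\,\Phi(s=\nu).
$$

The spectrum cancels the denominator $a_R(E)$ in (10) and (13). Write $(X+\varepsilon)^{-\beta}$ as a Laplace integral and integrate over $\varepsilon$. For final partons of the initial species with energy $X$, and for jets with total surviving energy $X$, one finds

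$$
R_{AA}^{\rm parton}=\big\langle e^{-c_R\kappa\tau}\big\rangle_X,\qquad
R_{AA}^{\rm jet}=\Big\langle D_0^{-2c_R}\sum_{k\ge0}\frac{(2c_R)_k}{k!}\,F^k\,\frac{I_{k+\mu}(X)}{I_\mu(X)}\Big\rangle_X .
\tag{15}
$$

For quarks, the second formula refers to jets that still contain the quark. The remaining jets are given by the last term of (9). The series converges because $0\le F<1$. No expansion in $1/n$ or $\varepsilon/E$ has been made.

*Back-to-back correlations.* The two partons of a dijet evolve independently. A monojet is produced when one of them is completely absorbed and the other is not. From (11),

$$
F=A-\frac{(1-A^2)^2}{2\kappa}\sum_{j\ge1}A^{2j-2}\zeta^j .
$$

The absorption probability of a gluon jet is therefore the finite sum

$$
\frac{h_0(E)}{a(E)}=1-\frac1{2a(E)}\sum_{1\le j\le E/\tau}\big[M_{2j-2}-2M_{2j}+M_{2j+2}\big](E;j\tau).
\tag{16}
$$

For either species, the probability that the away side has no parton above an analysis cut $x_0$ is given by Theorem 2 with $\nu=0$ and $u=v=\theta(x_0-x)$.

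## 5. Jet quenching at LHC

For very energetic jets the solution becomes elementary. Define the leading parton by following the quark, or the harder gluon, through each branching.

**Theorem 4.** *For $E\to\infty$ at fixed $\tau$,*

$$
\Big\langle e^{-\nu\varepsilon}\prod_{\rm non\text{-}leading}u(x_i)\Big\rangle\to D^{-2c_R},
\tag{17}
$$

*where $D$ is given by (6) with $s=\nu$ and $U=\int_0^\infty a\,u\,dx$.*

*Proof.* A leading parton of energy $x$ emits at the rate $c_R\,a(y)\,a_R(x-y)/a_R(x)$, with $y<x/2$ for a gluon. As $x\to\infty$ this tends pointwise to $c_Ra(y)$, and its integral tends to $c_R=c_R\int a\,dy$. By Scheffé's lemma the convergence holds in $L^1$.

A Poisson process with intensity $c_Ra(y)\,dy\,dt$ emits an almost surely finite energy in the time $\tau$, so the leading parton stays hard. The emissions therefore converge in total variation to this process. Each emitted gluon starts an independent cascade, and the leading parton itself dissipates $c_R\tau$. The limit is

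$$
\exp\Big\{-c_R\nu\tau-c_R\int_0^\tau\big[1-G(t)|_{p=0}\big]dt\Big\},
$$

which equals $D^{-2c_R}$ by (7). ∎

*Jets and leading particles.* Suppose that a final non-leading gluon of energy $x$ is left out of the jet with probability $w(x)$. Take $u=1-w\,(1-e^{-\nu x})$ in (17). The Laplace transform of the total jet energy loss is then

$$
Q(\nu)=\Big[\cosh\frac{\kappa\tau}2+\rho\sinh\frac{\kappa\tau}2\Big]^{-2c_R},\qquad
\rho=\frac1\kappa\Big[\nu+\int_0^\infty a\,w\,(1-e^{-\nu x})\,dx\Big].
\tag{18}
$$

For $w=1$ one has $\rho=1$ and $Q=Q_{\rm lead}=e^{-c_R\kappa\tau}$. At small $\nu$ this is the independent-emission result of [5]. In general $0<\rho\le1$, so

$$
1\le\frac{Q}{Q_{\rm lead}}=\Big[\frac{2}{1+\rho+(1-\rho)e^{-\kappa\tau}}\Big]^{2c_R}<2^{2c_R}.
$$

Keeping the medium-induced gluons in the jet thus raises the quenching factor by less than a factor 4 for gluons and $2^{8/9}\approx1.85$ for quarks, at any path length.

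*Energy loss fluctuations.* Expanding $\ln Q$ to second order in $\nu$ at $w=0$ gives

$$
\langle\varepsilon\rangle=c_R\Big(\tau+\frac{\tau^2}2\Big),\qquad
\operatorname{Var}\varepsilon=c_R\Big(\frac{\tau^3}3+\frac{\tau^4}{12}\Big).
$$

In physical units the mean is $c_R[\int\hat e\,dt+\pi(\int\gamma\,dt)^2]$. For $\tau\gg1$ the relative variance tends to $1/(3c_R)$. This is the value $1/3$ of [7] for gluon jets, and $3/4$ for quark jets.

*Multiplicities.* At $\nu=0$ one has $D=1+(1-U)\tau/2$. The number of non-leading gluons above any threshold $x_0$ is therefore exactly negative binomial, with index and mean

$$
r=\frac{2C_R}{C_A},\qquad c_R\,\tau\int_{x_0}^\infty a\,dx=c_R\,\tau\,e^{-x_0}\big[I_0(x_0)+I_1(x_0)\big].
\tag{19}
$$

The index $r=2$ was found in [7] for soft gluons in an ideal gluon cascade at large multiplicity. Here it holds with drag and at any threshold. For quark jets the model predicts $r=8/9$, so their relative fluctuations are much larger.

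*$Z/\gamma^*$+jet production.* At leading order the boson fixes the energy $E$ of the recoiling parton. At most one final parton can carry more than $E/2$. In that range, (13) and (14) give the exact distribution of the imbalance between the boson and the hardest parton. The imbalance with respect to the whole jet is given by (12) and its quark analogue.

## 6. Conclusions

A model of jet quenching with radiative and collisional loss for all partons has been solved exactly, for quark and gluon jets of finite energy. Its events can be generated as random trees, with no Sudakov evolution. All exclusive probabilities factorize, and the quenching weight, the nuclear modification factor and the monojet probability follow from them. The earlier exact spectrum, relative variance and multiplicity index of gluon cascades are recovered as limits.

The results are exact for the stated model, not for full QCD:

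- The factors $\phi_g,\phi_q$ and the channel $g\to q\bar q$ are omitted. For scale, restoring $\phi_g$ changes the coefficient of the mean radiative loss from $2\pi$ to about $4.96$ [18].
- The rates are local in time, and the regulator (3) is a choice made at thermal energies.
- With drag, $\omega_0$ is held fixed along the path.
- Angles, the vacuum shower and hadronization are not included.

No simulation or comparison with data has been made here. The formulae can serve as exact benchmarks for jet quenching generators, and the procedure of section 2 can supply the energy evolution of the partons in an event generator of the type of [1].
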